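\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
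\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ol}{\overline}

\title{Harder's conjecture and rigidity of Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(f\) be a primitive elliptic cusp form of weight \(2k+j-2\), where \(k\ge4\) and \(j\ge2\) is even.
Katsurada and Takeda proved Harder's congruence for \(f\), under explicit hypotheses involving an imaginary quadratic field \(E\), by descending a cusp form on \(\rU_{2,2}\) to a Siegel cusp form.
We give a shorter proof of their theorem, with the same hypotheses and the same conclusion.

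We realize the Galois representation of the Hermitian form on a self-dual lattice with split reduction.
A successive approximation then makes it symplectic, since every obstruction lies in one Selmer group, which vanishes.
This step extends the representation to \(\Gal_\Q\), determines the reduction of the extension, and removes the ramification at the discriminant of \(E\).
No automorphy lifting theorem is used, and no lift from Siegel to Hermitian forms has to be constructed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Harder's conjecture \cite{Harder} relates the prime divisors of a critical \(L\)-value of an elliptic cusp form to the Hecke eigenvalues of Siegel cusp forms.
Let \(f\in S_{2k+j-2}(\SL_2(\Z))\) be primitive, and let \(\fp\) be a large prime of \(\Q(f)\) dividing \(L^{\alg}(k+j,f)\).
In the formulation of \cite{HarderI}, the conjecture asks for a degree-two eigenform \(F\in\cS_{\det^k\Sym^j}(\Sp_2)\) and a prime \(\fP\mid\fp\) with
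\begin{equation}\label{eq:harder}
L_\ell(X,F,\Spin)\equiv L_\ell(X,f)(1-\ell^{k-2}X)(1-\ell^{k+j-1}X)\pmod{\fP}
\end{equation}
for all primes \(\ell\).

We begin with the earlier work.
Harder's original example was settled by Chenevier and Lannes \cite{CL}.
Atobe, Chida, Ibukiyama, Katsurada and Yamauchi \cite{HarderI,HarderII} treated many cases with \(k\) even and \(4\mid j\) by means of Klingen--Eisenstein congruences in higher degree.
In \cite{HarderII} they used Kato's bound on Selmer groups to identify the congruent form.
Dummigan \cite{Dummigan} suggested working on the unitary group \(\rU_{2,2}\) of an imaginary quadratic field \(E\), and Takeda \cite{Takeda} established the required congruence for the Hermitian Klingen--Eisenstein series \([f]^2_{j+4}\).
What remained was to pass from the resulting Hermitian form to a Siegel form.
Katsurada and Takeda \cite{KT} solved this descent problem and obtained the following theorem.
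Its notation is recalled in Section~\ref{sec:aut}.

\begin{thm}[Main theorem; {\cite[Theorem~1.1]{KT}}]\label{thm:main}
Let \(k\ge4\), let \(j\ge2\) be even, let \(f\in S_{2k+j-2}(\SL_2(\Z))\) be primitive, and let \(E\) be imaginary quadratic.
Let \(\fP\) be a prime of a sufficiently large finite Galois extension \(K/\Q(f)\), lying over the prime \(\fp\) of \(\Q(f)\) and the rational prime \(p\).
Suppose that:
\begin{enumerate}
\item \(p>2k+j-2\);
\item \(\rho_f(\Gal_{\Q(\zeta_{p^\infty})})\supset\SL_2(\Z_p)\) in some basis of a stable lattice over \(K_\fP\);
\item no other primitive form in \(S_{2k+j-2}(\SL_2(\Z))\) is congruent to \(f\) modulo \(\fp\);
\item \(\fP\nmid\zeta(-j-1)\);
\item \(\fp\mid L^{\alg}(k+j,f)\);
\item \(v_\fp\bigl(L^{\alg}(k+j,f)A_{[f]^2_{j+4}}(\gamma_0,S_0)\bigr)=0\) for some \(\gamma_0\in\mathcal G_0^{(2)}\) and \(S_0\in\mathrm{Her}_2(E)_{>0}\);
\item \(p\nmid D_Eh_E\);
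\item \(\fP\nmid L(-j,\chi_E)\);
\item \(\fP\nmid L^{\alg}(s,f\otimes\chi_E)\) for \(s=k+j\) and for \(s=k+j-1\).
\end{enumerate}
Then some Hecke cusp eigenform \(F\in\cS_{\det^k\Sym^j}(\Sp_2)\) satisfies \eqref{eq:harder} for every prime \(\ell\), including \(\ell=p\).
\end{thm}

The purpose of this paper is to simplify the descent.
Let \(G\) be a Hermitian cusp eigenform congruent to \([f]^2_{j+4}\), and let \(R\) be its four-dimensional representation of \(\Gal_E\).
With \(\omega\) the cyclotomic character, \(R\) has the same semisimplified reduction as the restriction of
\[
r_0=\rho_f\oplus\omega^{2-k}\oplus\omega^{1-k-j}.
\]
The proof in \cite{KT}, which is the only earlier one known to us, has four stages.
First, \(R\) is shown to be irreducible, by a case analysis ending in an automorphy lifting theorem.
Next, a lattice argument for the eight-dimensional induction of \(R\), which has six residual constituents, is combined with the Bella\"{\i}che--Chenevier signs of extension classes to give \(R^c\simeq R\).
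A further lattice argument produces a descent unramified at the primes dividing \(D_E\).
Finally, \(G\) is identified with a Hermitian spin lift, constructed beforehand for this purpose.

Our proof rests on the observation that the split representation \(\ol r_0\) is rigid: each of its lifts of the kind arising from \(\rU_{2,2}\) is symplectic.
We choose a lattice on which \(R\equiv r_0\) modulo a uniformizer \(\varpi\).
If \(R\) is symplectic modulo \(\varpi^n\), its failure to be symplectic modulo \(\varpi^{n+1}\) is a Selmer class with coefficients in
\[
\textstyle\bigwedge^2\ol r_0\otimes\ol\omega^{\,2k+j-3}
=1\oplus1\oplus\ol\rho_f(k-2)\oplus\ol\rho_f(k+j-1),
\]
and complex conjugation acts on this class by \(-1\).
Conditions (7) and (9) force it to vanish.
In the limit we obtain a symplectic representation \(r\) of \(\Gal_\Q\) which extends \(R\) and satisfies \(r\equiv r_0\pmod\varpi\).
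This is Theorem~\ref{thm:rigid}.
It does not require \(R\) to be irreducible, and the congruence \(r\equiv r_0\) shows at once that \(r\) is unramified outside \(p\).
Over \(\Q\), irreducibility follows in a few lines from Herbrand's theorem.
Then \(r\) belongs to a Siegel eigenform, and \(r\equiv r_0\) gives \eqref{eq:harder}.

The deep results that we quote are all inputs to \cite{KT} as well.
They are Takeda's congruence, a period relation from \cite{HarderII}, the endoscopic classifications, quadratic base change, the existence and sign of automorphic Galois representations, and Kato's bound.
We assume no result proved in \cite{KT}.
Our preparatory steps (Lemma~\ref{lem:values}, Proposition~\ref{prop:mok}, Corollary~\ref{cor:selmer} and Proposition~\ref{prop:cusp}) follow that paper in substance, and we include their proofs.
The principle that a twisted Selmer group governs congruences between base changes and other forms goes back to Doi, Hida and Ishii \cite{DHI}.
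For the transfer of Siegel forms to unitary groups in four variables it was developed by Hida and Tilouine \cite{HT} and by Zhang \cite{Zhang}, for irreducible residual representations.
The approximation is the tangent space argument of deformation theory \cite{Mazur}.
Our contribution is to apply these ideas at the split Eisenstein representation \(\ol r_0\).

Section~\ref{sec:aut} collects the automorphic results, and Section~\ref{sec:gal} those on Galois representations and Selmer groups.
The rigidity theorem is proved in Section~\ref{sec:rigid}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section*{Notation}

The hypotheses of Theorem~\ref{thm:main} are in force throughout, and are called conditions (1)--(9).
The discriminant, class number and quadratic character of \(E\) are \(D_E\), \(h_E\) and \(\chi_E\).
We put
\[
w=2k+j-3.
\]
Thus \(w\) is odd, \(f\) has weight \(w+1\), and \(w\le p-2\).

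The hypotheses depend only on \(\fp\), and Galois conjugation permutes the eigensystems of Siegel cusp forms.
It therefore suffices to prove \eqref{eq:harder} for one prime above \(\fp\).
We identify \(\bbC\) with \(\ol\Q_p\) by an isomorphism inducing \(\fp\), chosen as in Proposition~\ref{prop:takeda}.

Let \(\cK\subset\ol\Q_p\) be a finite extension of \(\Q_p\), which we enlarge finitely many times.
It has ring of integers \(\cO\), uniformizer \(\varpi\), residue field \(\kappa\) and normalized valuation \(\ord\).
We write \(x\sim y\) if \(x\) and \(y\) differ by a \(p\)-adic unit factor.
A bar over a lattice or a representation denotes reduction modulo \(\varpi\).

Galois representations are continuous, Frobenius elements are geometric, and the cyclotomic character \(\omega\) has Hodge--Tate weight \(1\).
We write \(\Lambda(m)=\Lambda\otimes\omega^m\).
We fix a complex conjugation \(c\in\Gal_\Q\) and put \(R^c(g)=R(cgc)\).

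\section{Automorphic forms}\label{sec:aut}

\subsection{Algebraic \texorpdfstring{\(L\)}{L}-values}

Let \(h\) be a newform of weight \(w+1\) and level prime to \(p\), with \(\ol\rho_h\) absolutely irreducible.
A stable lattice \(T_h\) in \(\rho_h\) is unique up to homothety.
It determines a lattice in the Betti realization of the motive of \(h\) and, by Fontaine--Laffaille theory, one in the de Rham realization.
Comparing generators gives Kato's periods \(\Omega^\pm(h)\), which are well defined up to units \cite[\S14]{Kato}.
We normalize their signs and powers of \(2\pi i\) as in \cite[\S2.3]{KT}.
For an integer \(1\le s\le w\) and \(\epsilon=(-1)^s\), put
\[
L^{\alg}(s,h)=\frac{L(s,h)}{(2\pi i)^s\,\Omega^{\epsilon}(h)},
\qquad
L^{\alg}(s,f\otimes\chi_E)=\frac{L(s,f\otimes\chi_E)}{(2\pi i)^s\sqrt{D_E}\;\Omega^{-\epsilon}(f)}.
\]
Let \(f_\chi\) denote \(f\otimes\chi_E\) regarded as a newform of level \(D_E^2\), with its own periods.

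The level one quotient of \(\rU_{1,1}\) has \(h_E\) components, each a copy of the modular curve.
Placing \(f\) on each of them gives a form \(\iota_E(f)\) on \(\rU_{1,1}\).
The standard \(L\)-value occurring in Takeda's theorem is
\[
\cL=\frac{L(\frac{j+3}{2},\iota_E(f),\St)}{|D_E|^{1/2}\,\pi^{2k+2j}\,(\iota_E(f),\iota_E(f))}.
\]

\begin{lem}\label{lem:values}
For \(1\le s\le w\) we have
\[
L^{\alg}(s,f\otimes\chi_E)\sim L^{\alg}(s,f_\chi)\sim L^{\alg}(w+1-s,f_\chi).
\]
Moreover, \(\cL\sim L^{\alg}(k+j,f)\,L^{\alg}(k+j,f\otimes\chi_E)\).
\end{lem}

\begin{proof}
The motive of \(f_\chi\) is the tensor product of the motives of \(f\) and \(\chi_E\), and we may take \(T_{f_\chi}=T_f\otimes\chi_E\).
As \(p\nmid2D_E\), the Betti and de Rham lattices are then also tensor products.
The integral period of \(\chi_E\) is \(\sqrt{D_E}\) up to a unit, and \(\chi_E(c)=-1\).
Hence \(\Omega^\epsilon(f_\chi)\sim\sqrt{D_E}\,\Omega^{-\epsilon}(f)\), which gives the first relation.
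The second is the functional equation, whose factors \((s-1)!\), \((w-s)!\) and powers of \(D_E\) are units.

The numerator of \(\cL\) is \(L(k+j,f)L(k+j,f\otimes\chi_E)\), and \((\iota_E(f),\iota_E(f))\sim h_E(f,f)\).
Under conditions (1) and (3) one has \((f,f)\sim\Omega^+(f)\Omega^-(f)\) by \cite[Lemma~9.1]{HarderII}.
The last assertion now follows from condition (7).
\end{proof}

\subsection{Hermitian congruences}

Put
\[
\tau={\det}^{j/2+2}\Sym^{k-3}\boxtimes{\det}^{j/2+2}\Sym^{k-3}.
\]
Let \(\cA_\tau\supset\cS_\tau\) be the spaces of holomorphic automorphic forms and cusp forms of weight \(\tau\) and level one on the quasi-split group \(\rU_{2,2}\) attached to \(E/\Q\).
We abbreviate the Klingen--Eisenstein series \([f]^2_{j+4}\in\cA_\tau\) of \(\iota_E(f)\) to \([f]\).
Its Fourier coefficients \(A_{[f]}(\gamma,S)\) are indexed by a set \(\mathcal G^{(2)}_0\) of ideal class representatives, chosen prime to \(p\), and by Hermitian matrices \(S\).
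Their valuations are taken in the monomial basis of \(\tau\).
See \cite[Sections~2--4]{Takeda} for these definitions.

Let \(G\in\cA_\tau\) be a Hecke eigenform, and let \(v\) be a place of \(E\) above a split prime \(\ell\ne p\).
We call such places split; they have density one.
If \(s_v(G)\in\GL_4(\bbC)\) is the Satake parameter, put
\[
P_v(X,G)=\det(1-\ell^{w/2}s_v(G)X).
\]
Up to powers of \(\ell\), the coefficients of \(P_v\) are Hecke eigenvalues.
A congruence \(G\equiv_{ev}G'\) of Hecke eigenvalues modulo \(\varpi\) therefore gives \(P_v(X,G)\equiv P_v(X,G')\).
The series \([f]\) is obtained by normalized induction from \(|\cdot|_E^{(j+1)/2}\) and \(\iota_E(f)\), so
\begin{equation}\label{eq:eis}
P_v(X,[f])=L_\ell(X,f)(1-\ell^{k-2}X)(1-\ell^{k+j-1}X).
\end{equation}

We use the case \(n=2\), \(r=1\) of Takeda's theorem, in the following form.

\begin{prop}[{\cite[Corollary~6.5]{Takeda}}]\label{prop:takeda}
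Suppose that \(p>j+5\), that \(p\nmid D_E\), that condition \((3)\) holds, and that \(\zeta(-j-1)L(-j,\chi_E)\) is a unit.
Suppose also that \(v_\fp(\cL)>0\) and \(v_\fp(\cL\,A_{[f]}(\gamma_0,S_0))=0\) for some \(\gamma_0\) and some \(S_0>0\).
Then there is a Hecke eigenform \(G\in\cA_\tau\), not a multiple of \([f]\), such that \(G\equiv_{ev}[f]\) for a suitable isomorphism \(\bbC\simeq\ol\Q_p\) inducing \(\fp\).
\end{prop}

\subsection{Transfer to general linear groups}

Put
\[
\Sigma=\left\{\pm\tfrac w2,\ \pm\tfrac{j+1}2\right\}.
\]
Let \(L\) be \(\Q\) or \(E\).
We say that a unitary cuspidal representation of \(\GL_n(\bbA_L)\) has \emph{weights in \(\Sigma\)} if its archimedean parameter, restricted to \(\bbC^\times\), is a sum of distinct characters \((z/\ol z)^a\) with \(a\in\Sigma\).

\begin{prop}\label{prop:mok}
Let \(G\in\cS_\tau\) be a Hecke eigenform.
There is an isobaric sum \(\Pi_1\boxplus\dots\boxplus\Pi_t\) on \(\GL_4(\bbA_E)\) with Satake parameter \(s_v(G)\) at every split \(v\).
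Each \(\Pi_i\) is cuspidal, conjugate self-dual, unramified at all finite places, and has weights in \(\Sigma\).
\end{prop}

\begin{proof}
Take an irreducible summand of the representation generated by \(G\).
By \cite[Theorem~2.5.2]{Mok}, it lies in the packet of a parameter \(\boxplus_i\,\Pi_i\boxtimes\nu(d_i)\).
Here the \(\Pi_i\) are conjugate self-dual and cuspidal, and \(\nu(d)\) is the \(d\)-dimensional irreducible representation of \(\SL_2(\bbC)\).
The archimedean component is a holomorphic discrete series with infinitesimal character \(\Sigma\).
The gaps in \(\Sigma\) are \(k-2\), \(j+1\), \(k-2\), while \(d_i>1\) would produce a gap equal to \(1\).
Hence all \(d_i=1\).
At each finite prime the local component is spherical for a special maximal compact subgroup.
Its parameter therefore comes from an unramified character of the diagonal torus, also at the primes dividing \(D_E\) \cite[\S7.1]{Mok}.
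The standard base change of such a parameter is unramified.
\end{proof}

To return to Siegel forms we use the following consequence of Arthur's classification \cite{Arthur}.

\begin{prop}[{\cite[Proposition~9.1.4]{CL}}]\label{prop:CL}
Let \(\Pi_0\) be a self-dual cuspidal representation of \(\PGL_4(\bbA_\Q)\), unramified at all primes and with weights in \(\Sigma\).
Then there is a Hecke eigenform \(F\in\cS_{\det^k\Sym^j}(\Sp_2)\) such that, for every prime \(\ell\),
\[
L_\ell(X,F,\Spin)=\det(1-\ell^{w/2}s_\ell(\Pi_0)X).
\]
\end{prop}

\section{Galois representations and Selmer groups}\label{sec:gal}

\subsection{Galois representations}

Put
\[
\theta_1=\omega^{2-k},\qquad \theta_2=\omega^{1-k-j},\qquad \mu=\omega^{-w}=\theta_1\theta_2=\det\rho_f .
\]
Let \(r_0=\rho_f\oplus\theta_1\oplus\theta_2\) act on the lattice \(T=T_f\oplus\cO\oplus\cO\).

For a representation \(\rho\) of \(\Gal_\Q\), unramified outside \(p\) and crystalline at \(p\), put
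\[
P_\ell(X,\rho)=
\begin{cases}
\det(1-X\rho(\Frob_\ell)) & (\ell\ne p),\\
\det(1-X\varphi\mid D_{\cris}(\rho)) & (\ell=p).
\end{cases}
\]
The representation \(\rho_f\) is of this kind, with Hodge--Tate weights \(0\) and \(-w\), and \(P_\ell(X,\rho_f)=L_\ell(X,f)\) for all \(\ell\) \cite{Scholl}.
Thus \(P_\ell(X,r_0)\) is the right-hand side of \eqref{eq:harder}.

\begin{lem}\label{lem:image}
Let \(\rho\) be a representation of \(\Gal_\Q\) unramified outside \(p\), and let \(H/\Q\) be a finite Galois extension unramified at \(p\).
Then \(\rho(\Gal_H)=\rho(\Gal_\Q)\).
\end{lem}

\begin{proof}
The intersection of \(H\) with the field cut out by \(\rho\) is unramified at every prime, so it is \(\Q\).
\end{proof}

By this lemma and condition (2), \(\ol\rho_f|_{\Gal_E}\) is absolutely irreducible.
Since \(0<j+1<p-1\), the characters \(\ol\theta_1\) and \(\ol\theta_2\) differ on inertia at \(p\).
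So \(\ol T\) is a sum of three pairwise non-isomorphic absolutely irreducible \(\Gal_E\)-modules.

\begin{dfn}
A representation \(R\) of \(\Gal_E\) is \emph{polarized} if it carries a non-degenerate \emph{symmetric} bilinear form \(b\) with
\begin{equation}\label{eq:b}
b(R(g)x,R(cgc)y)=\mu(g)\,b(x,y)\qquad(g\in\Gal_E).
\end{equation}
\end{dfn}

A direct sum of polarized representations is polarized.
The next result is \cite[Theorem~2.1.1]{BLGGT}, up to a twist by an algebraic Hecke character.
The symmetry of the form in (c) is the theorem of Bella\"{\i}che and Chenevier \cite{BC}.

\begin{prop}\label{prop:galois}
Let \(\Pi\) be a unitary cuspidal representation of \(\GL_n(\bbA_L)\) with weights in \(\Sigma\).
Assume that \(\Pi\) is conjugate self-dual if \(L=E\), self-dual up to twist if \(L=\Q\), and unramified above \(p\).
Then there is a semisimple representation \(R(\Pi):\Gal_L\to\GL_n(\ol\Q_p)\) with the following properties.
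\begin{enumerate}
\item[(a)] It is crystalline above \(p\), with Hodge--Tate weights in \([-w,0]\).
\item[(b)] At every finite place \(v\), including \(v\mid p\), its Frobenius-semisimplified Weil--Deligne representation corresponds to \(\Pi_v\otimes|\det|^{-w/2}\) and is pure of weight \(w\).
\item[(c)] If \(L=E\), it is polarized.
\end{enumerate}
\end{prop}

\subsection{Local conditions}

Let \(\Lambda\) be an \(\cO\)-lattice with an action of \(\Gal_\Q\), and let \(L\) be \(\Q\) or \(E\).
For \(v\mid p\), let \(H^1_f(L_v,\Lambda)\) be the group of classes which become crystalline after inverting \(p\) \cite{BK}.
Let \(H^1_f(L_v,\ol\Lambda)\) be its image in \(H^1(L_v,\ol\Lambda)\).
The Selmer group \(H^1_f(L,\ol\Lambda)\) consists of the classes in \(H^1(L,\ol\Lambda)\) which satisfy this condition above \(p\) and are unramified at all other finite places.
Its formation commutes with direct sums of lattices.

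Complex conjugation acts on cocycles of \(\Gal_E\) by \((cz)(g)=c\cdot z(cgc)\).
We write \(H^1_f(E,\ol\Lambda)^-\) for the eigenspace of eigenvalue \(-1\).

By an \emph{FL lattice} we mean a stable \(\cO\)-lattice in a crystalline representation of \(\Gal_{L_v}\), \(v\mid p\), with Hodge--Tate weights in \([-(p-2),0]\).
Note that \(L_v/\Q_p\) is unramified.

\begin{lem}\label{lem:FL}
Let \(\Lambda_1\), \(\Lambda_2\) and \(N\) be FL lattices.
\begin{enumerate}
\item[(a)] If \(L_v=\Q_p\) and \(\ol\Lambda_1\simeq\ol\Lambda_2\), then the two polynomials \(\det(1-X\varphi\mid D_{\cris}(\Lambda_i[1/p]))\) are congruent modulo \(\varpi\).
\item[(b)] The class of any exact sequence \(0\to\ol\Lambda_1\to\ol N\to\ol\Lambda_2\to0\) belongs to \(H^1_f(L_v,\ol{\Hom(\Lambda_2,\Lambda_1)})\).
\end{enumerate}
\end{lem}

\begin{proof}
In this range the functor of Fontaine and Laffaille is exact and fully faithful; see \cite{FL} and \cite[\S4]{BK}.
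It matches FL lattices \(\Lambda\) with strongly divisible lattices \(D(\Lambda)\subset D_{\cris}(\Lambda[1/p])\), and \(\ol\Lambda\) with \(D(\Lambda)/\varpi\).
Since \(\mathrm{Fil}^0\) is the whole module, \(\varphi\) is one of the structure maps of \(D(\Lambda)/\varpi\).
This gives (a).

In (b), the corresponding sequence of Fontaine--Laffaille modules splits as a sequence of filtered modules.
It is thus described by the off-diagonal block of the divided Frobenius, a semilinear map \(\mathrm{gr}\,D(\Lambda_2)/\varpi\to D(\Lambda_1)/\varpi\).
Any lift of this block defines an extension of \(D(\Lambda_2)\) by \(D(\Lambda_1)\).
This yields a crystalline extension of \(\Lambda_2\) by \(\Lambda_1\) lifting the given one.
\end{proof}

\subsection{Vanishing of Selmer groups}

We use Kato's bound in the following case, in which the bad primes contribute no local terms.
See also the proof of \cite[Theorem~7.10]{HarderII}.

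\begin{prop}[{\cite[Theorem~14.5(3), Propositions~14.16 and~14.21]{Kato}}]\label{prop:kato}
Let \(h\) be a newform of weight \(w+1<p\), trivial character and level \(N_h\) prime to \(p\).
Assume that the image of \(\Gal_{\Q(\zeta_{p^\infty})}\) contains \(\SL_2(\Z_p)\) in some basis of \(T_h\), and that \(\ol T_h\) has no inertia invariants at the primes dividing \(N_h\).
Then, for \(1\le m\le w\) with \(2m\ne w+1\), the Bloch--Kato Selmer group satisfies
\[
\operatorname{length}_{\cO}H^1_f(\Q,T_h(m)\otimes\cK/\cO)\le\ord L^{\alg}(w+1-m,h).
\]
\end{prop}

\begin{cor}\label{cor:selmer}
The two values in condition \((9)\) are units, and \(H^1_f(E,\ol\Lambda)^-=0\) for each of the lattices
\[
\Lambda=\cO,\qquad T_f(k-2),\qquad T_f(k+j-1).
\]
\end{cor}

\begin{proof}
Crystalline classes in \(H^1(E_v,\cO)\) are unramified.
Hence \(H^1_f(E,\kappa)=\Hom(\Cl(E),\kappa)\), which is zero by condition (7).

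Let \(m\) be \(k-2\) or \(k+j-1\), and put \(W=T_f(m)\otimes\chi_E\).
Proposition~\ref{prop:kato} applies to \(f_\chi\).
Indeed, condition (2) survives the twist because \(\SL_2(\Z_p)\) is perfect, and inertia at \(q\mid D_E\) acts on \(\ol W\) through a non-trivial character.
By Lemma~\ref{lem:values}, the resulting bound is \(\ord L^{\alg}(s,f\otimes\chi_E)\), with \(s=k+j\) for \(m=k-2\) and \(s=k+j-1\) for \(m=k+j-1\).
This number is therefore non-negative, and it is zero by condition (9).
Thus \(H^1_f(\Q,W\otimes\cK/\cO)=0\).

Let \(x\in H^1_f(E,\ol T_f(m))^-\).
As a class in \(H^1(E,\ol W)\) it is fixed by \(c\), so its corestriction \(y\in H^1(\Q,\ol W)\) restricts to \(2x\).
Corestriction preserves the local conditions at the primes unramified in \(E\).
For \(q\mid D_E\), neither \(\ol W\) nor its Tate dual has inertia invariants, so \(H^1(\Q_q,\ol W)=0\) by local duality and the Euler characteristic formula.
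Hence \(y\) maps into \(H^1_f(\Q,W\otimes\cK/\cO)=0\).
The map \(H^1(\Q,\ol W)\to H^1(\Q,W\otimes\cK/\cO)\) is injective because \(H^0(\Q,\ol W)=0\).
So \(y=0\), and \(x=0\).
\end{proof}

\section{Rigidity of polarized representations}\label{sec:rigid}

\subsection{The choice of a lattice}

Give \(T=T_f\oplus\cO^2\) the perfect alternating form \(\langle\ ,\ \rangle\) which is the orthogonal sum of determinant forms on the two planes.
Write \(A^*\) for the adjoint of \(A\in\End(T)\), and put \(C=r_0(c)\).
Since \(\mu(c)=-1\), we have
\[
r_0(g)^*r_0(g)=\mu(g),\qquad C^2=1,\qquad C^*=-C.
\]
The form \(B(x,y)=\langle x,Cy\rangle\) is therefore symmetric and perfect.
A homomorphism \(R:\Gal_E\to\Aut(T)\) satisfies \eqref{eq:b} with \(b=B\) if and only if
\begin{equation}\label{eq:pol}
C\,R(cgc)\,C=\mu(g)\,(R(g)^*)^{-1}\qquad(g\in\Gal_E).
\end{equation}
This holds for \(r_0\), where both sides equal \(r_0(g)\).

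\begin{lem}\label{lem:lattice}
Let \(R\) be a polarized representation with \(\ol R^{ss}\simeq\ol r_0|_{\Gal_E}\).
After enlarging \(\cO\), it can be realized on \(T\) so that \eqref{eq:pol} holds and \(R\equiv r_0\pmod\varpi\) on \(\Gal_E\).
\end{lem}

\begin{proof}
We first make the reduction semisimple.
Choose a stable lattice, and a basis in which \(\ol R\) is block upper triangular with three irreducible diagonal blocks.
Adjoin \(t=\varpi^{1/3}\) and conjugate by the block scalar matrix \(\mathrm{diag}(t^2,t,1)\).
All off-diagonal blocks become divisible by \(t\).
We obtain a stable lattice \(\Lambda\) with \(\ol\Lambda\) semisimple.

We next make the lattice self-dual, by moving halfway towards its dual (compare \cite{Serre}).
As \(p\) is odd, \(\Lambda\) has a \(b\)-orthogonal basis \((e_i)\).
Put \(d_i=b(e_i,e_i)\), adjoin the \(\sqrt{d_i}\), and let \(\Lambda'\) be the self-dual lattice with basis \((e_i/\sqrt{d_i})\).
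Let \(\mathcal R\subset\End(\Lambda)\) be the \(\cO\)-algebra spanned by \(R(\Gal_E)\).
By \eqref{eq:b}, it is stable under the \(b\)-adjoint \(a\mapsto a^\dagger\).
If \(a\in\mathcal R\) has entries \(a_{il}\) in the basis \((e_i)\), then its entries in the new basis are \(a_{il}\sqrt{d_i}/\sqrt{d_l}\), and
\[
\bigl(a_{il}\sqrt{d_i}/\sqrt{d_l}\bigr)^2=a_{il}\,(a^\dagger)_{li}.
\]
So the new entries are integral, and they lie in the maximal ideal if \(a\) annihilates \(\ol\Lambda\).
Thus \(\Lambda'\) is stable, and \(\ol{\Lambda'}\) is a module over the semisimple algebra \(\mathcal R/\mathrm{Ann}(\ol\Lambda)\).
It follows that \(\ol{\Lambda'}\simeq\ol T\) as \(\Gal_E\)-modules.

Finally we match the forms.
Under such an isomorphism, \(\ol b(x,y)=\ol B(x,\Delta y)\) for an automorphism \(\Delta\) of \(\ol T\).
Both forms satisfy \eqref{eq:b}, so \(\Delta\) commutes with \(\Gal_E\) and acts on \(\ol\rho_f,\ol\theta_1,\ol\theta_2\) by scalars \(\delta_0,\delta_1,\delta_2\).
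Both forms are symmetric and \(\ol B\) pairs \(\ol\theta_1\) with \(\ol\theta_2\), so \(\delta_1=\delta_2\).
After rescaling by \(\sqrt{\delta_0},\sqrt{\delta_1},\sqrt{\delta_1}\), the isomorphism is an isometry.
By Hensel's lemma it lifts to an isometry \((\Lambda',b)\simeq(T,B)\), along which we transport \(R\).
\end{proof}

\subsection{Extension to \texorpdfstring{\(\Gal_\Q\)}{Gal(Q)}}

Let \(\Gal_\Q\) act on \(\End(T)\) by \(g\cdot A=r_0(g)Ar_0(g)^{-1}\), and put
\[
M=\{A\in\End(T)\mid A^*=A\}.
\]
This is a direct summand of the Galois module \(\End(T)\), with projector \(A\mapsto(A+A^*)/2\).
The map \(A\mapsto\langle A\,\cdot\,,\,\cdot\,\rangle\) identifies \(M\) with the alternating forms on \(T\), twisted by \(\mu\).
As \(T^\vee\simeq T\otimes\mu^{-1}\), we get
\[
M\simeq{\textstyle\bigwedge^2}T\otimes\mu^{-1}\simeq\cO\oplus\cO\oplus T_f(k-2)\oplus T_f(k+j-1).
\]
Corollary~\ref{cor:selmer} therefore says that
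\begin{equation}\label{eq:vanish}
H^1_f(E,\ol M)^-=0.
\end{equation}

\begin{thm}\label{thm:rigid}
Let \(R:\Gal_E\to\GL_4(\cK)\) satisfy the following conditions.
\begin{enumerate}
\item[(a)] It is polarized, and \(\ol R^{ss}\simeq\ol r_0|_{\Gal_E}\).
\item[(b)] It is unramified outside \(p\), and crystalline above \(p\) with Hodge--Tate weights in \([-w,0]\).
\end{enumerate}
Then, after enlarging \(\cO\), there is a representation \(r:\Gal_\Q\to\Aut(T)\) with
\[
r|_{\Gal_E}\simeq R,\qquad r\equiv r_0\pmod\varpi,\qquad r(g)^*r(g)=\mu(g).
\]
Moreover, \(r\) also satisfies {\rm(b)}.
\end{thm}

\begin{proof}
Realize \(R\) as in Lemma~\ref{lem:lattice}, and keep \(\cO\) fixed for the rest of the proof.
Let \(R'(g)\) be the common value of the two sides of \eqref{eq:pol}.
Then \(R'\) is a representation isomorphic to \(R^c\), and \(R\equiv R'\equiv r_0\pmod\varpi\).
We shall conjugate \(R\) until \(R=R'\).

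Suppose that \(R\equiv R'\pmod{\varpi^n}\) for some \(n\ge1\), and write
\begin{equation}\label{eq:Z}
R(g)=(1+\varpi^nZ(g))\,R'(g).
\end{equation}
Since \(R\) and \(R'\) are homomorphisms, \(z=Z\bmod\varpi\) is a cocycle of \(\Gal_E\).
We claim that it defines a class in \(H^1_f(E,\ol M)^-\).

By the right-hand side of \eqref{eq:pol}, we have \(1+\varpi^nZ(g)=\mu(g)^{-1}R(g)R(g)^*\), which is self-adjoint.
So \(z\) takes values in \(\ol M\).
By the left-hand side, replacing \(g\) by \(cgc\) and conjugating by \(C\) interchanges \(R\) and \(R'\).
Applied to \eqref{eq:Z}, this gives \(R'(g)=(1+\varpi^nCZ(cgc)C)R(g)\).
So \(cz=-z\).

The cocycle \(z\) is unramified outside \(p\), since \(R\) and \(R'\) are.
For the places above \(p\), consider the stable lattice
\[
N=\{(x,y)\in T\oplus T\mid x\equiv y\bmod\varpi^n\}
\]
in \(R\oplus R'\).
It is an FL lattice at each \(v\mid p\), because \(w\le p-2\).
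In the coordinates \((\varpi^{-n}(x-y),\,y)\), the action on \(N\) is
\[
\begin{pmatrix}R&ZR'\\0&R'\end{pmatrix}
\equiv
\begin{pmatrix}\ol r_0&z\,\ol r_0\\0&\ol r_0\end{pmatrix}\pmod\varpi .
\]
By Lemma~\ref{lem:FL}(b), the class of \(z\) lies in \(H^1_f(E_v,\ol{\End(T)})\).
Projecting to the summand \(M\) proves the claim.

By \eqref{eq:vanish}, there is \(Y\in M\) with \(Z(g)\equiv Y-g\cdot Y\pmod\varpi\).
As \(cz=-z\), we may replace \(Y\) by \((Y-CYC)/2\), and so assume \(CYC=-Y\).
Put
\[
A_n=\left(1-\tfrac14\varpi^nY\right)\left(1+\tfrac14\varpi^nY\right)^{-1}.
\]
Then
\[
A_n^*=A_n,\qquad CA_nC=A_n^{-1},\qquad A_n\equiv1-\tfrac12\varpi^nY\pmod{\varpi^{n+1}}.
\]
By the first two identities, \(R_1=A_nRA_n^{-1}\) again satisfies \eqref{eq:pol}, with \(R_1'=A_n^{-1}R'A_n\).
By the third,
\begin{align*}
R_1(g)R_1'(g)^{-1}&=A_nR(g)A_n^{-2}R'(g)^{-1}A_n\\
&\equiv1+\varpi^n\bigl(Z(g)+g\cdot Y-Y\bigr)\equiv1\pmod{\varpi^{n+1}}.
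\end{align*}
We replace \(R\) by \(R_1\) and repeat with \(n+1\).

The products \(A_n\cdots A_1\) converge in \(1+\varpi\End(T)\).
Conjugating the original \(R\) by their limit, we obtain \(R=R'\), that is,
\[
R(cgc)=CR(g)C,\qquad R(g)^*R(g)=\mu(g).
\]
Since \(\Gal_\Q=\Gal_E\rtimes\{1,c\}\), setting \(r(c)=C\) extends \(R\) to a representation \(r\) with the three stated properties.

Let \(\ell\ne p\).
The inertia group \(I_\ell\) has a subgroup of index at most \(2\) on which \(r\) is trivial, namely \(I_\ell\cap\Gal_E\).
On the other hand, \(r\equiv r_0\) shows that \(r(I_\ell)\) lies in the pro-\(p\) group \(1+\varpi\End(T)\).
Hence \(r(I_\ell)=1\).
The condition at \(p\) passes from \(R\) to \(r\) because \(p\) is unramified in \(E\).
\end{proof}

\begin{rem}
The Hodge--Tate weights of \(M\) span an interval of length \(2k+2j-2\), which can exceed \(p-2\).
We applied Fontaine--Laffaille theory only to \(R\oplus R'\) and \(r_0\), and never to an exterior square.
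For this reason the bound in condition (1) suffices.
\end{rem}

\section{Proof of the main theorem}\label{sec:proof}

We now apply Theorem~\ref{thm:rigid} to a Hermitian cusp form congruent to \([f]\), and show that the resulting representation of \(\Gal_\Q\) belongs to a Siegel eigenform.

\subsection{The residual congruence}

\begin{prop}\label{prop:cusp}
There is a Hecke eigenform \(G\in\cS_\tau\) with \(G\equiv_{ev}[f]\).
\end{prop}

\begin{proof}
Lemma~\ref{lem:values} and Corollary~\ref{cor:selmer} give \(\cL\sim L^{\alg}(k+j,f)\).
The numbers \(\zeta(-j-1)\) and \(L(-j,\chi_E)\) are \(p\)-integral because \(p>j+5\) and \(p\nmid D_E\), so they are units by conditions (4) and (8).
With conditions (3), (5) and (6), Proposition~\ref{prop:takeda} now yields an eigenform \(G\equiv_{ev}[f]\) in \(\cA_\tau\) which is not a multiple of \([f]\).

Suppose that \(G\) is not cuspidal.
As \(k>3\), the weight \(\tau\) has no \(\SL_2\times\SL_2\)-invariants, so the Fourier coefficients of \(G\) of index \(0\) vanish.
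The constant term of \(G\) along the Klingen parabolic is therefore a non-zero cusp form on the Levi subgroup \(\mathrm{Res}_{E/\Q}\GL_1\times\rU_{1,1}\).
It is a linear combination of terms indexed by triples \((\alpha,\lambda,f')\).
Here \(\alpha\) is a character of \(\Cl(E)\) on the first factor, and the form on the second factor is the twist of \(\iota_E(f')\) by a character \(\lambda\) of \(\Cl(E)\), with \(f'\in S_{w+1}(\SL_2(\Z))\) primitive.
The constant term of \([f]\) corresponds to \((1,1,f)\).

If a triple occurs, then for split \(v\) the polynomial \(P_v(X,G)\) is the Euler polynomial of \(\rho_{f'}\lambda\oplus\theta_1\alpha\oplus\theta_2\alpha\).
By \eqref{eq:eis} and the Chebotarev and Brauer--Nesbitt theorems, this representation has semisimplified reduction \(\ol r_0|_{\Gal_E}\).
Since \(\ol\theta_1\) and \(\ol\theta_2\) differ on inertia, we get \(\ol\alpha=1\) and, in suitable bases, \(\ol\rho_{f'}\ol\lambda=\ol\rho_f\) on \(\Gal_E\).
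Apply Lemma~\ref{lem:image} to \(\ol\rho_f\oplus\ol\rho_{f'}\) and the Hilbert class field of \(E\).
It gives \(\ol\rho_{f'}=\ol\rho_f\) on \(\Gal_\Q\), and hence \(\ol\lambda=1\).
Thus \(f'\) is congruent to \(f\), where Lemma~\ref{lem:FL}(a) covers the eigenvalue at \(p\).
Conditions (3) and (7) force \((\alpha,\lambda,f')=(1,1,f)\).

So \(G\) has the eigenvalues of \([f]\), and \(G-a[f]\) is a non-zero cusp eigenform with these eigenvalues for some constant \(a\).
We replace \(G\) by this form.
\end{proof}

Let \(\Pi_1,\dots,\Pi_t\) be attached to \(G\) by Proposition~\ref{prop:mok}, and put
\[
R=R(\Pi_1)\oplus\dots\oplus R(\Pi_t).
\]
For split \(v\) we have
\[
\det(1-XR(\Frob_v))=P_v(X,G)\equiv P_v(X,[f])=\det(1-Xr_0(\Frob_v)),
\]
so \(\ol R^{ss}\simeq\ol r_0|_{\Gal_E}\).
The other hypotheses of Theorem~\ref{thm:rigid} hold by Proposition~\ref{prop:galois}.
Let \(r\) be the extension of \(R\) given by that theorem.

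\subsection{Absolute irreducibility}

\begin{prop}\label{prop:irred}
The representations \(r\) and \(R\) are absolutely irreducible.
\end{prop}

\begin{proof}
They have the same image by Lemma~\ref{lem:image}, so it is enough to treat \(r\).
Suppose that \(r\) becomes reducible after enlarging \(\cK\).
Then it has an irreducible subquotient \(\sigma\) whose residual constituents lie among \(\ol\theta_1,\ol\theta_2\).
A character of \(\Gal_\Q\) which is unramified outside \(p\) and crystalline at \(p\) is a power of \(\omega\), and so has even weight.
As \(R\) is pure of odd weight \(w\), we must have \(\dim\sigma=2\).

By Ribet's lemma \cite[Proposition~2.1]{Ribet}, some stable lattice in \(\sigma\) reduces to a non-split extension with submodule \(\ol\theta_2\) and quotient \(\ol\theta_1\).
By Lemma~\ref{lem:FL}(b), its class is a non-zero element of \(H^1_f(\Q,\kappa(-j-1))\).
Now \(H^1_f(\Q_p,\cO(-j-1))=0\).
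Indeed, this group is torsion because the twist is negative, and it is torsion-free because \(\ol\omega^{\,j+1}\) is non-trivial on \(\Gal_{\Q_p}\).
The class is therefore unramified everywhere.
Restricting it to \(\Q(\zeta_p)\), we find that the \(\ol\omega^{\,-j-1}\)-eigenspace of \(\Cl(\Q(\zeta_p))/p\) is non-zero.
By Herbrand's theorem \cite[Theorem~6.17]{Washington}, \(p\) then divides the Bernoulli number \(B_{j+2}=-(j+2)\zeta(-j-1)\).
This contradicts condition (4).
\end{proof}

\subsection{Descent and the Harder-type congruence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:irred} we have \(t=1\), so \(\Pi=\Pi_1\) is a cuspidal representation of \(\GL_4(\bbA_E)\).
Theorem~\ref{thm:rigid} gives \(R^c\simeq R\), and hence \(\Pi^c\simeq\Pi\) by strong multiplicity one.
By \cite[Chapter~3, Theorem~4.2]{AC}, \(\Pi\) is the base change of a cuspidal representation \(\Pi_0\) of \(\GL_4(\bbA_\Q)\), which is unique up to twist by \(\chi_E\).
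It has weights in \(\Sigma\), and it is unramified at \(p\) because \(p\nmid D_E\).
Since \(\Pi^\vee\simeq\Pi^c\simeq\Pi\), the uniqueness shows that \(\Pi_0\) is self-dual up to twist.

Thus \(R(\Pi_0)\) is defined.
Both it and \(r\) extend the absolutely irreducible representation \(R\), so they differ at most by \(\chi_E\).
Twisting \(\Pi_0\) if necessary, we may assume that \(R(\Pi_0)\simeq r\).
Now \(r\) is unramified outside \(p\) and symplectic with multiplier \(\omega^{-w}\).
By Proposition~\ref{prop:galois}(b), \(\Pi_0\) is therefore unramified at all primes, self-dual, and of trivial central character.

Proposition~\ref{prop:CL} provides a Hecke eigenform \(F\in\cS_{\det^k\Sym^j}(\Sp_2)\) with \(L_\ell(X,F,\Spin)=P_\ell(X,r)\) for every \(\ell\).
Since \(r\equiv r_0\pmod\varpi\), we obtain
\[
L_\ell(X,F,\Spin)\equiv P_\ell(X,r_0)=L_\ell(X,f)(1-\ell^{k-2}X)(1-\ell^{k+j-1}X)\pmod\varpi .
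\]
For \(\ell\ne p\) this is immediate, and for \(\ell=p\) it is Lemma~\ref{lem:FL}(a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arthur}
J.~Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem{AC}
J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, 1989.

\bibitem{HarderI}
H.~Atobe, M.~Chida, T.~Ibukiyama, H.~Katsurada and T.~Yamauchi, \emph{Harder's conjecture I}, J. Math. Soc. Japan \textbf{75} (2023); arXiv:2109.10551.

\bibitem{HarderII}
H.~Atobe, M.~Chida, T.~Ibukiyama, H.~Katsurada and T.~Yamauchi, \emph{Harder's conjecture II}, arXiv:2306.07582.

\bibitem{BLGGT}
T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. \textbf{179} (2014), 501--609.

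\bibitem{BC}
J.~Bella\"{\i}che and G.~Chenevier, \emph{The sign of Galois representations attached to automorphic forms for unitary groups}, Compos. Math. \textbf{147} (2011), 1337--1352.

\bibitem{BK}
S.~Bloch and K.~Kato, \emph{\(L\)-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.

\bibitem{CL}
G.~Chenevier and J.~Lannes, \emph{Automorphic forms and even unimodular lattices}, Springer, 2019.

\bibitem{DHI}
K.~Doi, H.~Hida and H.~Ishii, \emph{Discriminant of Hecke fields and twisted adjoint \(L\)-values for \(\GL(2)\)}, Invent. Math. \textbf{134} (1998), 547--577.

\bibitem{Dummigan}
N.~Dummigan, \emph{Eisenstein congruences for unitary groups}, preprint, 2014.

\bibitem{FL}
J.-M.~Fontaine and G.~Laffaille, \emph{Construction de repr\'esentations \(p\)-adiques}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 547--608.

\bibitem{Harder}
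G.~Harder, \emph{A congruence between a Siegel and an elliptic modular form}, The 1-2-3 of modular forms, Springer, 2008, 247--262.

\bibitem{HT}
H.~Hida and J.~Tilouine, \emph{Symmetric power congruence ideals and Selmer groups}, J. Inst. Math. Jussieu \textbf{19} (2020).

\bibitem{Kato}
K.~Kato, \emph{\(p\)-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem{KT}
H.~Katsurada and N.~Takeda, \emph{Harder's conjecture and Hermitian automorphic forms}, arXiv:2606.30063.

\bibitem{Mazur}
B.~Mazur, \emph{Deforming Galois representations}, Galois groups over \(\Q\), Springer, 1989, 385--437.

\bibitem{Mok}
C.~P.~Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. \textbf{235} (2015), no.~1108.

\bibitem{Ribet}
K.~Ribet, \emph{A modular construction of unramified \(p\)-extensions of \(\Q(\mu_p)\)}, Invent. Math. \textbf{34} (1976), 151--162.

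\bibitem{Scholl}
A.~J.~Scholl, \emph{Motives for modular forms}, Invent. Math. \textbf{100} (1990), 419--430.

\bibitem{Serre}
J.-P.~Serre, \emph{On the mod \(p\) reduction of orthogonal representations}, Lie groups, geometry, and representation theory, Progr. Math. 326, Birkh\"auser, 2018.

\bibitem{Takeda}
N.~Takeda, \emph{Congruences between Klingen--Eisenstein series and cusp forms on \(\rU_{n,n}\)}, arXiv:2603.08626.

\bibitem{Washington}
L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\bibitem{Zhang}
X.~Zhang, \emph{Special \(L\)-values and Selmer groups of Siegel modular forms of genus 2}, arXiv:1811.02031.

\end{thebibliography}

\end{document}
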